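\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[A short construction of Boltzmann shock profiles]{A short construction of shock profiles for the cutoff Boltzmann equation of a binary gas mixture}
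\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Duan, Li and Zhang on weak shock profiles for a binary gas mixture with cutoff potentials, $-3<\gamma\le1$. The profile is written as a combination of its two end states plus a remainder with seven vanishing fluxes. One moment of the Boltzmann equation gives a perturbed logistic equation for the coefficient of the combination, and the remainder is estimated directly in a weighted $L^\infty$ space by compactness. A single contraction then yields the profile, all its spatial derivatives and their decay. The proof also shows that the profile is analytic in $x$, continuous across $v_1=s$, and unique up to translation in a neighborhood that does not shrink with the shock strength.
\end{abstract}

\subjclass[2020]{35Q20, 35L67, 35C07}
\keywords{Boltzmann equation, gas mixture, shock profile, cutoff soft potentials}

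\maketitle

\section{Introduction}

\subsection{Boltzmann equation for a binary gas mixture}
Consider two species $A,B$ with molecular masses $m_A,m_B>0$. In slab symmetry their distribution functions $F=[F_A,F_B]^T(t,x,v)$, $x\in\R$, $v\in\R^3$, satisfy $\pa_tF+v_1\pa_xF=Q(F,F)$, where
\[
Q_i(F,G)=\sum_{j=A,B}\int_{\R^3\times\mathbb S^2}B^{ji}\,[F_j(u')G_i(v')-F_j(u)G_i(v)]\dd u\dd\sigma,\qquad i=A,B.
\]
With $z=v-u$ and $\beta=m_j/(m_i+m_j)$, the velocities in this integral are
\begin{equation}\label{coll}
u=v-z,\qquad v'=v-\beta z+\beta|z|\sigma,\qquad u'=v-\beta z-(1-\beta)|z|\sigma .
\end{equation}
The kernels have the form
\[
B^{ji}=|z|^\gamma\, b^{ji}(\sigma\cdot z/|z|),\qquad -3<\gamma\le1,\qquad 0\le b^{ji}\le C,
\]
which includes the angular cutoff of \cite{DLZ}. As usual, $b^{AB}=b^{BA}$, and this function does not vanish almost everywhere, so that the species interact. The six collision invariants are
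\begin{equation}\label{inv}
[1,0]^T,\quad[0,1]^T,\quad[m_Av_l,m_Bv_l]^T\ \ (l=1,2,3),\quad[m_A|v|^2,m_B|v|^2]^T .
\end{equation}

\subsection{Shock profile}
A shock profile of speed $s$ is a solution of
\begin{equation}\label{prob}
(v_1-s)\pa_xF=Q(F,F),\qquad \lim_{x\to\pm\infty}F(x,v)=M_\pm(v),
\end{equation}
whose end states are the bi-Maxwellians
\[
M_{i,\pm}(v)=\rho_{i,\pm}\Big(\frac{m_i}{2\pi T_\pm}\Big)^{3/2}\exp\Big(-\frac{m_i(|v_1-u_\pm|^2+v_2^2+v_3^2)}{2T_\pm}\Big).
\]
We fix $\rho_{A,-},\rho_{B,-}>0$ and normalize $u_-=0$, $T_-=1$. The sound speed $c_0>0$ of $M_-$ and the shock strength $\vep$ are given by
\[
c_0^2=\frac{5(\rho_{A,-}+\rho_{B,-})}{3(m_A\rho_{A,-}+m_B\rho_{B,-})},\qquad \vep=c_0-s .
\]
We assume the entropy condition $\vep>0$. The Rankine--Hugoniot conditions say that $(v_1-s)(M_+-M_-)$ is orthogonal to the invariants \eqref{inv}. Their nontrivial solution is
\begin{equation}\label{RH}
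\rho_{i,+}=\frac{\rho_{i,-}}{1+\eta},\quad u_+=-s\eta,\quad T_+=(1+\eta)\Big(1-\frac{5s^2}{3c_0^2}\eta\Big),\quad \eta=\frac34\Big(\frac{c_0^2}{s^2}-1\Big).
\end{equation}

Write $M=M_-$, $\xi=v_1-s$ and $F=M+M^{1/2}f$. Then \eqref{prob} becomes
\begin{equation}\label{eqf}
\xi\pa_xf+Lf=\Gamma(f,f),\qquad f(-\infty)=0,\quad f(+\infty)=\vep d,
\end{equation}
where $d=\vep^{-1}M^{-1/2}(M_+-M_-)$ is the normalized jump and
\[
\Gamma(f,g)=\tfrac12M^{-1/2}\big[Q(M^{1/2}f,M^{1/2}g)+Q(M^{1/2}g,M^{1/2}f)\big],\qquad Lf=-2\Gamma(M^{1/2},f).
\]
The collision frequency is $\nu_i(v)=\sum_j\iint B^{ji}M_j(u)\dd u\dd\sigma$.

\subsection{Notations}
Products and powers of pairs are taken componentwise, and $\la f,g\ra=\sum_i\int f_ig_i\dd v$. For $0<\ka<\frac12$, the spaces $X_\ka$ of functions of $v$ and $Y_\ka$ of functions of $(x,v)$ are defined by the norms
\[
|f|_\ka=|M^{-\ka}f|_{L^\infty(\R^3)},\qquad \|g\|_\ka=\|M^{-\ka}g\|_{L^\infty(\R\times\R^3)} .
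\]
Both are duals of separable weighted $L^1$ spaces, and $\rightharpoonup$ denotes weak-$*$ convergence. The continuous functions in $Y_\ka$ form a closed subspace $Y^c_\ka$.

Equations are understood in the sense of distributions. If $g\in Y_\ka$ and $\nu^{-1}\xi\pa_xg\in Y_\ka$, then $g(\cdot,v)$ is Lipschitz for a.e.\ $v$. Thus $g(x)\in X_\ka$ is defined for every $x$, and $|g(x)|_\ka\le\|g\|_\ka$. Limits as $x\to\pm\infty$ are taken for a.e.\ $v$. The constants $C$, and those implicit in $\lesssim$, may depend on the gas and on the velocity weights, but never on $\vep$ or on the order $k$ of a derivative. The smallness required of $\vep$ may depend on $\ka$.

\subsection{Main results}
Let $w_{q,\vartheta}(v)=e^{q|v|^2}(1+|v|^2)^\vartheta$.

\begin{theorem}\label{main}
Let $-3<\gamma\le1$, $\theta=\frac2{3-\gamma}$, $\vartheta\ge0$ and $0<q<\frac14\min\{m_A,m_B\}$. There are positive constants $\vep_0,\delta_0,\varpi,C$ such that for $0<\vep\le\vep_0$ the problem \eqref{prob}, \eqref{RH} has a solution $F$ with the following properties. For every integer $k\ge0$, the function $\pa_x^kF$ is continuous on $\R\times\R^3$,
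\begin{equation}\label{bound}
\big\|w_{q,\vartheta}M_-^{-1/2}\pa_x^k[F-M_-]\big\|_{L^\infty}\le C^{k+1}k!\,\vep^{k+1},
\end{equation}
and, for $\pm x\ge0$,
\begin{equation}\label{decay}
\big|\nu^{1/2}M_-^{-1/2}\pa_x^k[F-M_\pm](x)\big|_{L^2_v}\le C^{k+1}k!\,\big(\vep^{k+1}e^{-\varpi\vep|x|}+\vep^{k+2}e^{-\varpi|x|^\theta}\big).
\end{equation}
Every solution $\widetilde F$ with $\|w_{q,\vartheta}M_-^{-1/2}[\widetilde F-M_-]\|_{L^\infty}\le\delta_0$ is a spatial translate of $F$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{DLZ}. There the last exponential in \eqref{decay} is the larger quantity $e^{-\varpi|\vep x|^\theta}$, continuity is asserted away from $v_1=s$, and uniqueness is stated for solutions of size $O(\vep)$. Equal and unequal masses are treated together here. As in \cite{DLZ}, nonnegativity of $F$ is not addressed.
\end{remark}

\subsection{Relevant literature}
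Weak Boltzmann shocks were first constructed by Nicolaenko and Thurber \cite{NT} and by Caflisch and Nicolaenko \cite{CN}, the latter for hard cutoff potentials. For hard spheres, Liu and Yu \cite{LY1} proved positivity, M\'etivier and Zumbrun \cite{MZ} gave a construction based on the Navier--Stokes profile, and center manifolds were built in \cite{LY2,PZ}. The Landau and non-cutoff equations are treated in \cite{ABN,Wy}. For the linearized operator of a mixture, see \cite{ABT,BGPS,BD,Be} and, for soft potentials, \cite{WWW}.

The closest work is that of Duan, Li and Zhang \cite{DLZ}, which to our knowledge contains the only earlier proof for cutoff soft potentials. It follows the reduction of \cite{CN}, built on an $\vep$-dependent approximate eigenfunction. Its linear theory uses Carleman representations, a coercivity inequality, and the $L^2$--$L^\infty$ method of \cite{Guo} along the accelerated characteristics of \cite{DHWZ}. Decay and regularity then require weighted energy estimates and an induction. We replace these steps as follows.
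\begin{itemize}
\item We expand along the exact jump $M_+-M_-$, so there is no eigenvalue problem and no far-field correction.
\item We use only the $H$-theorem and the compactness of $I-\nu^{-1}L$ on $X_\ka$. Compactness is proved without computing a kernel. It reduces the $L^\infty$ estimate to a Liouville theorem, and no spectral gap inequality is needed.
\item Decay and all derivatives are built into the norm of one contraction.
\end{itemize}

Several ingredients are borrowed. Interpolating between the end states, and deriving a logistic equation from one extra moment, is the approximation of Mott-Smith \cite{MS}; here it is used as an exact change of unknowns. The generalized eigenvector $\phi_1$ and the addition of squared fluxes to $L$ go back to \cite{CN}, and are used in \cite{DLZ}; the same Jordan structure underlies \cite{LY2,PZ}. Dividing the equation by $\nu$ is the idea behind the acceleration in \cite{DHWZ}. Trading a Gaussian weight for stretched exponential decay is due to Caflisch \cite{Ca}, see also \cite{SG}, and our velocity splitting is adapted from \cite{DLZ}. Estimates by translation and compactness are standard for equations on the line, see for instance \cite{MP}. No result of these papers is assumed below.

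\subsection{Outline of the paper}
Section \ref{sec2} contains the facts about the collision operator. In Section \ref{sec3} we reduce the problem, solve the linear and nonlinear equations, and prove Theorem \ref{main}. The Appendix recalls the proof of the linearized $H$-theorem.

\section{Preliminary estimates on the collision operator}\label{sec2}
Throughout this section $0<\ka<\frac12$. We use two elementary facts:
\begin{equation}\label{elem}
M_i(v)M_j(u)=M_i(v')M_j(u'),\qquad \int_{\R^3}|v-u|^\gamma e^{-a|u|^2}\dd u\approx_a(1+|v|)^\gamma\quad(a>0).
\end{equation}
In particular $\nu_i$, which is continuous, is comparable to $(1+|v|)^\gamma$.

Each velocity in \eqref{coll} has the form $v-\Phi(z,\sigma)$, where $\Phi=\alpha z+\alpha'|z|\sigma$ and $\alpha>0$. For fixed $\sigma$, the Jacobian $\det\pa_z\Phi=\alpha^2(\alpha+\alpha'\sigma\cdot z/|z|)$ is nonzero for a.e.\ $z$. Hence
\begin{equation}\label{null}
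\text{the preimage under $\Phi$ of a null set is null in $\R^3\times\mathbb S^2$.}
\end{equation}
So the collision integrals do not depend on the choice of representatives.

Let $N$ be the span of the invariants \eqref{inv} multiplied by $M^{1/2}$, with basis $\chi_1,\dots,\chi_6$. The first lemma is classical (cf.\ \cite{ABT}) and is proved in the Appendix.

\begin{lemma}\label{Hthm}
Let $f,g\in X_\ka$ and $\chi\in N$. Then $\la Lf,g\ra=\la f,Lg\ra$, $L\chi=0$ and $\la\Gamma(f,g),\chi\ra=0$. Moreover $\la Lf,f\ra\ge0$, with equality only if $f\in N$.
\end{lemma}

\begin{lemma}\label{Gam}
We have $|\nu^{-1}\Gamma(f,g)|_\ka\lesssim|f|_\ka|g|_\ka$. If $f,g\in Y_\ka^c$, then $\nu^{-1}\Gamma(f,g)\in Y_\ka^c$.
\end{lemma}

\begin{proof}
The function $\Gamma_i(f,g)$ is the symmetrization in $f,g$ of
\[
\sum_j\iint B^{ji}M_j^{1/2}(u)\,[f_j(u')g_i(v')-f_j(u)g_i(v)]\dd z\dd\sigma .
\]
By \eqref{elem} the bracket is at most $2|f|_\ka|g|_\ka M_i^\ka(v)M_j^\ka(u)$ in absolute value, and the bound follows. Continuity follows from dominated convergence in $(z,\sigma)$.
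\end{proof}

Define $\cK$ by $L=\nu(I-\cK)$, that is,
\[
(\cK f)_i=\frac1{\nu_i}\sum_j\iint B^{ji}M_j^{1/2}(u)\big[M_j^{1/2}(u')f_i(v')+M_i^{1/2}(v')f_j(u')-M_i^{1/2}(v)f_j(u)\big]\dd z\dd\sigma .
\]

\begin{lemma}\label{comp}
The operator $\cK$ is bounded on $X_\ka$ and on $Y^c_\ka$, and $\cK f$ is continuous for every $f\in X_\ka$. If $f_n\rightharpoonup f$ in $X_\ka$, then $|\cK f_n-\cK f|_\ka\to0$. In particular $\cK$ is compact on $X_\ka$.
\end{lemma}

\begin{proof}
Put $f=M^\ka h$. By the first identity in \eqref{elem}, $M_i^{-\ka}(\cK f)_i(v)$ is a finite sum of terms
\[
\pm\iint a_v(z,\sigma)\,h_l(v-\Phi(z,\sigma))\dd z\dd\sigma,\qquad a_v=\nu_i(v)^{-1}B^{ji}M_j^{1/2+\ka}(u)\,E^{1/2-\ka},
\]
where $l\in\{i,j\}$ and $E$ is one of $M_j(u')$, $M_i(v')$, $M_i(v)$. By dominated convergence, $v\mapsto a_v$ is continuous with values in $L^1(\R^3\times\mathbb S^2)$. We claim that
\begin{equation}\label{av}
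\|a_v\|_{L^1}\lesssim(1+|v|)^{-2}.
\end{equation}
This is clear when $E=M_i(v)$. In the other two cases, as $\sigma$ varies, $u'$ or $v'$ describes a sphere $V\pm r\sigma$ whose radius $r$ is a fixed multiple of $|z|$. If $\sigma_0$ gives the point of this sphere nearest to the origin, the triangle inequality gives $|V\pm r\sigma|\ge\frac r2|\sigma-\sigma_0|$. Therefore
\[
\int_{\mathbb S^2}E^{1/2-\ka}\dd\sigma\lesssim(1+|z|)^{-2}\le(1+|u|)^2(1+|v|)^{-2},
\]
and \eqref{av} follows from \eqref{elem}.

By \eqref{null}, the image of the measure $a_v\dd z\dd\sigma$ under $v-\Phi$ has a density $k_v\in L^1(\R^3)$, so the term above equals $\pm\int k_vh_l$. Taking the image under $\Phi$ does not increase $L^1$ distances, and translations are continuous in $L^1$. Hence $v\mapsto k_v\in L^1$ is continuous, and it tends to zero at infinity by \eqref{av}. This proves the statements on boundedness and continuity. It also shows that $\{k_v:v\in\R^3\}$ is relatively compact in $L^1$. A weak-$*$ convergent sequence in $L^\infty$ converges uniformly on such a set, which proves the rest.
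\end{proof}

\begin{corollary}\label{Fred}
If $\nu^{-1}\psi\in X_\ka$ and $\psi\perp N$, then $Lf=\psi$ has exactly one solution $f\in X_\ka$ with $f\perp N$.
\end{corollary}

\begin{proof}
The operator $I-\cK$ is Fredholm of index zero on $X_\ka$ and has kernel $N$. Its range therefore has codimension six. The range is contained in $\{h:\nu h\perp N\}$, which also has codimension six, so the two coincide.
\end{proof}

\section{Existence and uniqueness of the shock profile}\label{sec3}

\subsection{Solution ansatz and reduced equations}
The identity $Q(M_+,M_+)=0$ and the Rankine--Hugoniot conditions read
\begin{equation}\label{d}
Ld=\vep\Gamma(d,d),\qquad \xi d\perp N .
\end{equation}
By \eqref{RH}, we have $\eta=\frac{3\vep}{2c_0}+O(\vep^2)$, $u_+=-c_0\eta+O(\vep^2)$ and $T_+=1-\frac23\eta+O(\vep^2)$. Taylor's formula gives, for each $\ka<\frac12$ and small $\vep$,
\begin{equation}\label{phi0}
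|d-\phi_0|_\ka\lesssim\vep,\qquad \phi_{0,i}:=-\frac{m_i}{2c_0}(3c_0v_1+|v|^2)M_i^{1/2},\qquad \phi_0\in N .
\end{equation}

\begin{lemma}\label{chain}
The elements $\chi\in N$ with $(v_1-c_0)\chi\perp N$ are exactly the multiples of $\phi_0$. There is a continuous function $\phi_1$, belonging to $X_\ka$ for all $\ka<\frac12$, such that
\[
L\phi_1=(v_1-c_0)\phi_0,\qquad \la L\phi_1,\phi_1\ra>0 .
\]
\end{lemma}

\begin{proof}
Letting $\vep\to0$ in \eqref{d} gives $(v_1-c_0)\phi_0\perp N$. Conversely, suppose that $\chi\in N$ has components $(a_i+m_iU\cdot v+\tau\frac{m_i|v|^2-3}2)M_i^{1/2}$ and that $(v_1-c_0)\chi\perp N$. Testing with the mass, transverse momentum and energy invariants gives $c_0a_A=c_0a_B=U_1$, $U_2=U_3=0$ and $\frac32c_0\tau=U_1$. So these $\chi$ form a line.

Corollary \ref{Fred} provides $\phi_1\perp N$, and by uniqueness it does not depend on $\ka$. It is continuous because $\phi_1=\cK\phi_1+\nu^{-1}(v_1-c_0)\phi_0$. Since $L\phi_1\ne0$, we have $\phi_1\notin N$ and hence $\la L\phi_1,\phi_1\ra>0$.
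\end{proof}

Set $\chi_7=\phi_1$. We look for a solution of \eqref{eqf} in the form
\begin{equation}\label{ansatz}
f=\vep\big(p(x)d+g\big),\qquad\text{that is,}\qquad F=(1-p)M_-+pM_++\vep M^{1/2}g,
\end{equation}
with the seven flux conditions
\begin{equation}\label{flux}
\la\xi g,\chi_l\ra=0,\qquad l=1,\dots,7 .
\end{equation}
By \eqref{d}, the equation for $f$ is equivalent to
\begin{equation}\label{eqg}
p'\xi d+\xi\pa_xg+Lg=\vep\cB,\qquad \cB:=-p(1-p)\Gamma(d,d)+\Gamma(2pd+g,g).
\end{equation}
We test this equation with $\phi_1$. Since $v_1-c_0=\xi-\vep$, every $h\in X_\ka$ satisfies
\[
\la Lh,\phi_1\ra=\la\xi h,\phi_0\ra-\vep\la h,\phi_0\ra .
\]
For $h=d$ this gives $\la\Gamma(d,d),\phi_1\ra=-\la d,\phi_0\ra$. Using it also for $h=g$, we find that the $\phi_1$-moment of \eqref{eqg} is
\begin{equation}\label{moment}
\la\xi d,\phi_1\ra\big\{p'-\mu[p(1-p)+R(p,g)]\big\}+\pa_x\la\xi g,\phi_1\ra+\la\xi g,\phi_0\ra=0,
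\end{equation}
where
\[
\mu=\vep\frac{\la d,\phi_0\ra}{\la\xi d,\phi_1\ra},\qquad R(p,g)=\frac{\la g,\phi_0\ra+\la\Gamma(2pd+g,g),\phi_1\ra}{\la d,\phi_0\ra}.
\]
As $\vep\to0$, we have $\la d,\phi_0\ra\to\la\phi_0,\phi_0\ra>0$ and $\la\xi d,\phi_1\ra\to\la L\phi_1,\phi_1\ra>0$. Thus $\mu$ is positive and comparable to $\vep$.

Following \cite{CN}, define for $\vep\ge0$ the symmetric operator
\[
H_\vep g=Lg+\sum_{l=1}^7\la\xi g,\chi_l\ra\,\xi\chi_l .
\]
It agrees with $L$ on functions satisfying \eqref{flux}. We are led to the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&p'=\mu\,[p(1-p)+R(p,g)],\\
&\xi\pa_xg+H_\vep g=\vep\nu\,G(p,g),
\end{aligned}\right.
\end{equation}
where $\nu G(p,g):=\cB-\frac\mu\vep[p(1-p)+R(p,g)]\,\xi d$.

\begin{lemma}\label{equiv}
{\rm(i)} Let $f\in Y_\ka$ solve \eqref{eqf}, and put $p=\la\xi f,\phi_1\ra/(\vep\la\xi d,\phi_1\ra)$ and $g=\vep^{-1}f-pd$. Then $(p,g)$ solves \eqref{sys}, $p$ is Lipschitz, $p(-\infty)=0$ and $p(+\infty)=1$.

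{\rm(ii)} Let $(p,g)\in L^\infty(\R)\times Y_\ka$ solve \eqref{sys}, with $p(-\infty)=0$, $p(+\infty)=1$ and $g(\pm\infty)=0$. Then $f=\vep(pd+g)$ solves \eqref{eqf}.
\end{lemma}

\begin{proof}
(i) For $\chi\in N$ the flux $\la\xi f,\chi\ra$ is constant in $x$, and it tends to zero at $-\infty$. Together with \eqref{d} and the definition of $p$, this gives \eqref{flux}. Then \eqref{moment} and \eqref{eqg} give \eqref{sys}. The properties of $p$ follow from \eqref{eqf} and dominated convergence.

(ii) The system implies \eqref{eqg} with $H_\vep$ in place of $L$, so it suffices to prove \eqref{flux}. Let $y_l=\la\xi g,\chi_l\ra$. Test with $\chi_1,\dots,\chi_6$, using Lemma \ref{Hthm} and \eqref{d}. Test also with $\chi_7$, using the computation \eqref{moment} and the equation for $p$. Since $\la\xi g,\phi_0\ra$ is a linear combination of $y_1,\dots,y_6$, we obtain $y'=\Lambda y$ with a constant matrix $\Lambda$. As $y(\pm\infty)=0$, the vector $y(0)$ lies in both the stable and the unstable subspace of $\Lambda$. Hence $y\equiv0$.
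\end{proof}

All that we need to know about $R$ and $G$ is that they have the form
\begin{equation}\label{form}
\begin{aligned}
R(p,g)&=R_1g+pR_2g+R_3(g,g),\\
G(p,g)&=p(1-p)G_0+G_1g+pG_2g+G_3(g,g).
\end{aligned}
\end{equation}
Here $G_0\in X_\ka$ is continuous, and the linear and bilinear maps $R_n$, $G_n$ take $X_\ka$ to $\R$ and to $X_\ka$ respectively. They preserve continuity in $(x,v)$. For each $\ka<\frac12$, all their norms, and that of $G_0$, are bounded uniformly in small $\vep$. This follows from Lemma \ref{Gam} and \eqref{phi0}; to bound $\nu^{-1}\xi d$, use \eqref{phi0} with a larger $\ka$.

\subsection{Linear problem}
Fix $\ka\in(0,\frac12)$. The solution of $p_0'=\mu p_0(1-p_0)$ with $p_0(0)=\frac12$ is
\[
p_0(x)=(1+e^{-\mu x})^{-1}.
\]
In the strip $|{\rm Im}\,\mu x|\le1$ we have $|p_0|\le\min\{1,e^{{\rm Re}\,\mu x}\}$, and $1-p_0(x)=p_0(-x)$. By Cauchy's estimates, for real $x$,
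\begin{equation}\label{p0}
\begin{gathered}
|\pa_x^kp_0|\le k!\mu^k\min\{1,e^{1+\mu x}\},\qquad |\pa_x^k(1-p_0)|\le k!\mu^k\min\{1,e^{1-\mu x}\},\\
|\pa_x^k[p_0(1-p_0)]|\le k!\mu^ke^{1-\mu|x|}.
\end{gathered}
\end{equation}
We measure decay with the weight
\[
W(x)=e^{\varpi\ell(x)},\qquad \ell(x)=\min\{\vep|x|,|x|^\theta\}.
\]
The constant $\varpi>0$ is independent of $\vep$, and is so small that $\varpi\vep\le\mu/2$ and $\varpi\le\frac\ka8\min\{m_A,m_B\}$. It will be reduced once more in Corollary \ref{weighted}. Note that $|\ell'|\le\vep$, so $W(x)\le W(y)e^{\mu|x-y|/2}$.

Let $\cZ$ and $\cY$ be the Banach spaces of functions $\zeta(x)$ and $g(x,v)$ whose $x$-derivatives of all orders are continuous and for which
\[
\|\zeta\|_\cZ=\sum_{k\ge0}\frac{\|W\pa_x^k\zeta\|_{L^\infty}}{k!\,(8\mu)^k},\qquad \|g\|_\cY=\sum_{k\ge0}\frac{\|\pa_x^kg\|_\ka+\|W\pa_x^kg\|_{\ka/2}}{k!\,(8\mu)^k}
\]
are finite. By Leibniz' rule and $W\ge1$, the products $\cZ\times\cZ\to\cZ$ and $\cZ\times\cY\to\cY$ have norm at most one. In the same way, the maps $R_n$ and $G_n$ of \eqref{form} are bounded from $\cY$ (or $\cY\times\cY$) to $\cZ$ and to $\cY$, uniformly in $\vep$. By \eqref{p0}, multiplication by $p_0$ or by $1-p_0$ has norm at most $2$ on both spaces, and $\|p_0(1-p_0)\|_\cZ\le4$.

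We begin with the linearized logistic equation.

\begin{proposition}\label{scalar}
For $r\in L^\infty(\R)$, the problem $\zeta'=\mu[(1-2p_0)\zeta+r]$, $\zeta(0)=0$, has a unique solution $\zeta=\cJ r$. It satisfies
\[
|\cJ r(x)|\le4\|r\|_{L^\infty(I_x)},\qquad \|\cJ r\|_\cZ\le17\|r\|_\cZ ,
\]
where $I_x$ is the interval with endpoints $0$ and $x$.
\end{proposition}

\begin{proof}
Since $p_0'=\frac\mu4\cosh^{-2}(\mu x/2)$ solves the homogeneous equation,
\[
\zeta(x)=\mu\int_0^x\frac{p_0'(x)}{p_0'(y)}\,r(y)\dd y,\qquad 0<\frac{p_0'(x)}{p_0'(y)}\le4e^{-\mu|x-y|}\quad(y\in I_x).
\]
This gives the first bound, and also $\|W\zeta\|_{L^\infty}\le8\|Wr\|_{L^\infty}$. Let $\Sigma_n(\zeta)$ be the sum of the terms $k\le n$ in $\|\zeta\|_\cZ$. The equation gives
\[
\Sigma_{n+1}(\zeta)\le\|W\zeta\|_{L^\infty}+\frac1{8\mu}\Sigma_n(\zeta')\le8\|r\|_\cZ+\frac18\big(4\Sigma_n(\zeta)+\|r\|_\cZ\big).
\]
By induction, $\Sigma_n(\zeta)\le17\|r\|_\cZ$ for all $n$.
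\end{proof}

The main linear result concerns the kinetic equation
\begin{equation}\label{lin}
\xi\pa_xg+H_\vep g=\nu h .
\end{equation}

\begin{proposition}\label{kinetic}
Let $0<\ka<\frac12$ and let $\vep$ be small. If $g,h\in Y_\ka$ satisfy \eqref{lin}, then
\begin{equation}\label{apriori}
\|g\|_\ka\le C\|h\|_\ka .
\end{equation}
For every $h\in Y_\ka^c$, equation \eqref{lin} has a solution $g=\cS h$ in $Y^c_\ka$.
\end{proposition}

Write $H_\vep=\nu(I-\cK_\vep)$. The operator $\cK_\vep$ differs from $\cK$ by an operator of finite rank built from the functions $\xi\chi_l$. So it has all the properties listed in Lemma \ref{comp}, and $\cK_\vep\to\cK_0$ in operator norm as $\vep\to0$. For $0\le t\le1$ set
\[
H_\vep^t=\nu(I-t\cK_\vep)=(1-t)\nu+tH_\vep .
\]
The proposition rests on a Liouville theorem at the sonic speed.

\begin{lemma}\label{Liouville}
If $0\le t\le1$ and $g\in Y_\ka$ satisfies $(v_1-c_0)\pa_xg+H_0^tg=0$, then $g=0$.
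\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{pos}
\la H_0^tf,f\ra>0\qquad\text{for all }f\in X_\ka\setminus\{0\}.
\end{equation}
Indeed, $\la H_0f,f\ra=\la Lf,f\ra+\sum_l\la(v_1-c_0)f,\chi_l\ra^2\ge0$. If this vanishes, then $f\in N$ by Lemma \ref{Hthm}, and $f=a\phi_0$ by Lemma \ref{chain}. The term $l=7$ equals $a^2\la L\phi_1,\phi_1\ra^2$, so $a=0$.

The function $e(x)=\la(v_1-c_0)g,g\ra$ is bounded and $e'=-2\la H_0^tg,g\ra\le0$. Hence $e$ has a limit at $+\infty$, and there are $x_n\to+\infty$ such that $f_n=g(x_n)$ satisfies $\la H_0^tf_n,f_n\ra\to0$. Along a subsequence $f_n\rightharpoonup f$ in $X_\ka$, and so $\cK_0f_n\to\cK_0f$ in norm. It follows that
\[
\la\nu f,f\ra\le\lim_{n\to\infty}\la\nu f_n,f_n\ra=t\la\nu\cK_0f,f\ra .
\]
By \eqref{pos} we get $f=0$, and then $\la\nu f_n,f_n\ra\to0$. Therefore
\[
|e(x_n)|\le|\nu^{1/2}f_n|_{L^2_v}\,|\nu^{-1/2}(v_1-c_0)f_n|_{L^2_v}\to0 .
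\]
Thus $e(+\infty)=0$, and likewise $e(-\infty)=0$. By monotonicity $e\equiv0$, and \eqref{pos} gives $g=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kinetic}]
For $h\in Y_\ka$, the only solution in $Y_\ka$ of $\xi\pa_xg+\nu g=\nu h$ is
\[
(\cS_0h)_i(x,v)=\int_0^\infty e^{-\tau}h_i\Big(x-\frac{\tau\xi}{\nu_i(v)},v\Big)\dd\tau .
\]
The operator $\cS_0$ has norm at most one. It preserves continuity, also at $\xi=0$.

We prove \eqref{apriori} for the equations $\xi\pa_xg+H_\vep^tg=\nu h$, uniformly in $t\in[0,1]$ and small $\vep$. If this fails, there are $\vep_n\to0$, $t_n\to t$ and corresponding solutions with $\|g_n\|_\ka=1$ and $\|h_n\|_\ka\to0$. Since $g_n=\cS_0(t_n\cK_{\vep_n}g_n+h_n)$, we have $\|\cK_{\vep_n}g_n\|_\ka\ge1-\|h_n\|_\ka$. After translating each $g_n$ in $x$, we may assume that
\begin{equation}\label{lower}
|\cK_{\vep_n}g_n(0)|_\ka\ge\tfrac12 .
\end{equation}
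A subsequence of $g_n$ converges weak-$*$ in $Y_\ka$. Moving the symmetric operator $H^{t_n}_{\vep_n}$ onto test functions, we see that the limit solves the equation of Lemma \ref{Liouville}. So $g_n\rightharpoonup0$.

Let $\chi(v)$ be continuous with compact support in $\{v_1\ne c_0\}$. For large $n$ we may divide the equation by $\xi$ on this support, so the functions $x\mapsto\la g_n(x),\chi\ra$ are uniformly Lipschitz. They tend to zero weakly, and hence pointwise. Such $\chi$ are dense in the predual of $X_\ka$, so $g_n(0)\rightharpoonup0$ in $X_\ka$. By Lemma \ref{comp}, $\cK_{\vep_n}g_n(0)\to0$ in norm. This contradicts \eqref{lower}.

Existence follows by the method of continuity. Suppose that the equation with parameter $t$ has a solution operator $\cS_t$ on $Y_\ka^c$, as it does for $t=0$. Then $\|\cS_t\|\le C$, and the equation with parameter $t'$ reads $g=\cS_t(h+(t'-t)\cK_\vep g)$. It is solvable by a Neumann series when $|t'-t|$ is less than a constant independent of $t$. Finitely many steps lead to $\cS=\cS_1$.
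\end{proof}

\begin{corollary}\label{weighted}
If $\varpi$ is small enough, independently of $\vep$, then $\|\cS h\|_\cY\le C\|h\|_\cY$.
\end{corollary}

\begin{proof}
We claim that
\begin{equation}\label{W}
\nu_i^{-1}|\xi|\,|W'(x)|\le C\varpi\big(W(x)+M_i^{-\ka/2}(v)\big),
\end{equation}
with $C$ independent of $\varpi$. Put $a=\frac{1-\gamma}2=\frac1\theta-1$, so that $\nu_i^{-1}|\xi|\lesssim(1+|v|^2)^a$. From $|\ell'|\le\ell/|x|$ and $|x|\ge\ell^{1/\theta}$ we get $|\ell'|\le\min\{1,\ell^{-a}\}$. If $|v|^2\le\ell(x)$, then $(1+|v|^2)^a|W'|\le2^a\varpi W$. If $|v|^2>\ell(x)$, then
\[
(1+|v|^2)^a|W'|\le\varpi(1+|v|^2)^ae^{\varpi|v|^2}\le C\varpi M_i^{-\ka/2}.
\]
This proves \eqref{W}. The same inequality holds a.e.\ for the bounded weights $W_n=\min\{W,n\}$.

Let $g=\cS h$. The function $W_ng$ solves \eqref{lin} with $h$ replaced by $W_nh+\nu^{-1}\xi W_n'g$. By \eqref{apriori} in $Y_{\ka/2}$ and \eqref{W},
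\[
\|W_ng\|_{\ka/2}\le C\|Wh\|_{\ka/2}+C\varpi\big(\|W_ng\|_{\ka/2}+\|g\|_\ka\big).
\]
Take $C\varpi\le\frac12$, let $n\to\infty$, and use \eqref{apriori} in $Y_\ka$. This gives
\[
\|g\|_\ka+\|Wg\|_{\ka/2}\le C\big(\|h\|_\ka+\|Wh\|_{\ka/2}\big).
\]
Finally, $\cS$ commutes with translations, and for $h\in\cY$ the difference quotients of each $\pa_x^kh$ converge in $Y^c_\ka$. Hence $\pa_x^k\cS h=\cS\pa_x^kh$. Apply the last inequality to each derivative and sum over $k$.
\end{proof}

\subsection{Nonlinear problem}
Write $p=p_0+\zeta$, so that
\begin{equation}\label{logistic}
p(1-p)=p_0(1-p_0)+(1-2p_0)\zeta-\zeta^2 .
\end{equation}
The first equation of \eqref{sys}, with the normalization $p(0)=\frac12$, becomes
\begin{equation}\label{zeta}
\zeta=\cJ\big[R(p_0+\zeta,g)-\zeta^2\big].
\end{equation}

\begin{proposition}\label{exist}
Let $0<\ka<\frac12$. For small $\vep$, the system \eqref{sys} has a solution $(p_0+\zeta,g)$ with $\|\zeta\|_\cZ+\|g\|_\cY\le C\vep$.
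\end{proposition}

\begin{proof}
Let $0<\delta\le1$. On the ball $\|\zeta\|_\cZ+\|g\|_\cY\le\delta$, define $(\zeta,g)\mapsto(\tilde\zeta,\tilde g)$ by
\[
\tilde g=\vep\,\cS G(p_0+\zeta,g),\qquad \tilde\zeta=\cJ\big[R(p_0+\zeta,\tilde g)-\zeta^2\big].
\]
By \eqref{form} and \eqref{logistic}, the maps $G(p_0+\zeta,g)\in\cY$ and $R(p_0+\zeta,g)\in\cZ$ are bounded and Lipschitz on the unit ball, uniformly in $\vep$. Corollary \ref{weighted} shows that $\|\tilde g\|_\cY\le C\vep$ and that $\tilde g$ has Lipschitz constant at most $C\vep$.

Every term of $R(p_0+\zeta,\tilde g)$ contains a factor $\tilde g$. Hence this function also has norm and Lipschitz constant at most $C\vep$. By Proposition \ref{scalar},
\[
\|\tilde\zeta\|_\cZ+\|\tilde g\|_\cY\le C\vep+C\delta\|\zeta\|_\cZ,
\]
and the whole map has Lipschitz constant at most $C(\vep+\delta)$. Choose $\delta$ small and then $\vep$ small. The map is then a contraction of the ball into itself. Its fixed point solves \eqref{sys} and has norm at most $C\vep$.
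\end{proof}

\begin{proposition}\label{unique}
Let $0<\ka<\frac12$. There is $\delta_1>0$ such that, for all small $\vep$, any two solutions of \eqref{eqf} with $\|f\|_\ka\le\delta_1$ are translates of each other.
\end{proposition}

\begin{proof}
Let $f$ be such a solution, and let $(p,g)$ be as in Lemma \ref{equiv}(i). After a translation, $p(0)=\frac12$. We first show that $\zeta=p-p_0$ satisfies
\begin{equation}\label{small}
\|\zeta\|_{L^\infty}+\|g\|_\ka\le C\vep .
\end{equation}
Put $a=\|p(1-p)\|_{L^\infty}$ and $b=1+\|p\|_{L^\infty}+\|g\|_\ka$. The definitions of $p$ and $g$ give $\vep b\le C(\vep+\delta_1)$. By \eqref{apriori} and \eqref{form},
\[
\|g\|_\ka\le C\vep\,(a+b\|g\|_\ka),\qquad \|R\|_{L^\infty}\le Cb\|g\|_\ka .
\]
If $\vep+\delta_1$ is small, it follows that $\|g\|_\ka\le C\vep a$ and $\|R\|_{L^\infty}\le C\vep ab\le a/2$.

On the open set where $p(p-1)>\|R\|_{L^\infty}$, the function $p$ is strictly decreasing, by \eqref{sys}. A component of this set on which $p<0$ would extend to $+\infty$, and one on which $p>1$ would extend to $-\infty$. Both possibilities contradict the limits of $p$. So the set is empty, and $-a/2\le p(1-p)\le\frac14$ everywhere. Hence $a\le\frac14$. Consequently $|p|\le2$ and $\|g\|_\ka+\|R\|_{L^\infty}\le C\vep$.

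By \eqref{zeta} and Proposition \ref{scalar}, the continuous function $Z(x)=\max_{I_x}|\zeta|$ satisfies $Z\le C\vep+4Z^2$ and $Z(0)=0$. For small $\vep$ it cannot take the value $\frac18$, and so $Z\le2C\vep$. This proves \eqref{small}.

Now take two solutions, normalized in this way, and let $D=\|\zeta_1-\zeta_2\|_{L^\infty}+\|g_1-g_2\|_\ka$. Subtract their equations. Using \eqref{form} and \eqref{small}, we obtain from \eqref{apriori} and \eqref{zeta} that
\[
\|g_1-g_2\|_\ka\le C\vep D,\qquad \|\zeta_1-\zeta_2\|_{L^\infty}\le C\|g_1-g_2\|_\ka+C\vep D .
\]
Thus $D\le C\vep D$, and $D=0$ for small $\vep$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Choose $\ka$ with $2q/\min\{m_A,m_B\}<\ka<\frac12$, so that $w_{q,\vartheta}\lesssim M_i^{-\ka}$ for $i=A,B$. By Proposition \ref{exist} and Lemma \ref{equiv}(ii), formula \eqref{ansatz} defines a solution $F$ of \eqref{prob}. With $r=\zeta d+g$ we have $\|r\|_\cY\le C\vep$ and
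\[
M^{-1/2}(F-M_-)=\vep p_0d+\vep r,\qquad M^{-1/2}(F-M_+)=-\vep(1-p_0)d+\vep r .
\]
In particular every $\pa_x^kF$ is continuous, and
\[
\|\pa_x^kr\|_\ka+\|W\pa_x^kr\|_{\ka/2}\le C\vep\,k!\,(8\mu)^k .
\]
Together with \eqref{p0} and $\mu\le C\vep$, this gives \eqref{bound}. It also gives \eqref{decay}, because
\[
|\nu^{1/2}h|_{L^2_v}\lesssim|h|_{\ka/2},\qquad e^{-\mu|x|}\le e^{-\varpi\vep|x|},\qquad W(x)^{-1}\le e^{-\varpi\vep|x|}+e^{-\varpi|x|^\theta}.
\]

For uniqueness, take $\ka'=2q/\max\{m_A,m_B\}$, so that $M_i^{-\ka'}\lesssim w_{q,\vartheta}$. If $\delta_0$ and $\vep_0$ are small, both $F$ and $\widetilde F$ satisfy the hypothesis of Proposition \ref{unique} in $Y_{\ka'}$. Hence $\widetilde F$ is a translate of $F$.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{Hthm}]
Put $f=M^{1/2}h$, $g=M^{1/2}\tilde h$ and $\Delta h=h_i(v')+h_j(u')-h_i(v)-h_j(u)$. Use the variables $V=v-\beta z$ and $z=r\omega$, $\omega\in\mathbb S^2$. Then
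\[
B^{ji}\dd v\dd u\dd\sigma=r^{2+\gamma}b^{ji}(\sigma\cdot\omega)\dd V\dd r\dd\omega\dd\sigma .
\]
This measure is invariant under exchanging $\omega$ and $\sigma$, which exchanges $(v,u)$ and $(v',u')$. It is also invariant under exchanging the two particles, since $b^{ji}=b^{ij}$. Therefore
\begin{align*}
\la Lf,g\ra&=\frac14\sum_{i,j}\iiint B^{ji}M_i(v)M_j(u)\,\Delta h\,\Delta\tilde h\dd v\dd u\dd\sigma,\\
\la\Gamma(f,f),g\ra&=\frac12\sum_{i,j}\iiint B^{ji}M_i(v)M_j(u)\,h_i(v)h_j(u)\,\Delta\tilde h\dd v\dd u\dd\sigma .
\end{align*}
The integrals converge absolutely, since $|\Delta h|+|\Delta\tilde h|\lesssim(M_i(v)M_j(u))^{\ka-1/2}$. As $\Delta$ annihilates \eqref{inv}, only the case of equality remains to be proved.

Suppose that $\la Lf,f\ra=0$, and take $i=A$, $j=B$. For a.e.\ $(V,r)$, expand
\[
\Psi(\omega)=h_A(V+\beta r\omega)+h_B(V-(1-\beta)r\omega)
\]
into spherical harmonics $\Psi_n$. By the Funk--Hecke formula,
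\[
0=\iint b^{BA}(\sigma\cdot\omega)|\Psi(\sigma)-\Psi(\omega)|^2\dd\sigma\dd\omega=4\pi\sum_{n\ge1}\|\Psi_n\|^2_{L^2}\int_{-1}^1b^{BA}(t)(1-P_n(t))\dd t .
\]
The Legendre polynomials satisfy $P_n<1$ on $(-1,1)$ for $n\ge1$, so $\Psi$ is constant. This property is preserved by convolution in $V$. Since $N$ is finite-dimensional, we may therefore assume that $h_A$ and $h_B$ are smooth.

Let $E_i=\nabla h_i/m_i$. Differentiating $\Psi$ along the sphere shows that $E_A(v)-E_B(u)$ is parallel to $v-u$ for all $v\ne u$. Letting $v\to u$ from all directions, we find first that $E_A=E_B=:E$, and then that every nonzero vector is an eigenvector of $\nabla E(u)$. Thus $\nabla E=\lambda(u)I$. Denoting the components of $E$ by $E^n$, we have $\pa_l\lambda=\pa_l\pa_nE^n=\pa_n\pa_lE^n=0$ for $n\ne l$. So $\lambda$ is constant, and $h_i=a_i+m_i(U\cdot v+\frac\lambda2|v|^2)$ for some constants $a_A,a_B\in\R$ and $U\in\R^3$. That is, $f\in N$.
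\end{proof}

\end{document}
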